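\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathrm{PP}}
\newcommand{\BB}{\mathrm{BB}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}

\title[Corner distributions via a monotone coupling]{Corner distributions of random plane partitions via a monotone coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Yeliussizov's limit theorem for the corner distributions of random lozenge tilings and boxed plane partitions. The corner counts at finitely many heights are bounded above by independent beta-binomial variables with almost the same mean. This one coupling gives asymptotic independence in the Poisson, negative binomial and Gaussian regimes, and no asymptotics of Schur functions are needed.
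\end{abstract}

\maketitle

\section{Introduction}

In \cite{Y}, Yeliussizov counted the corners at each height of a random lozenge tiling of a hexagon. He found that these counts are exchangeable, that they have Poisson, negative binomial or Gaussian limits, and that different heights become independent. His proof expresses the generating function as a normalized Schur polynomial and then applies asymptotic results from \cite{BP, GP}.

Here we replace the asymptotic analysis by an inequality: \emph{fixing the lowest $k$ levels of a plane partition leaves no more room for the top level than a box that is $k$ units shorter}. We also prove the generating function directly, so that no result of \cite{Y} is assumed.

\subsection{Boxed plane partitions and lozenge tilings}
For positive integers $a,b,c$, let $\PP(a,b,c)$ be the set of arrays $\pi=(\pi_{ij})$ with $b$ rows and $a$ columns whose entries lie in $\{0,\ldots,c\}$ and weakly decrease along rows and columns. Throughout, $N=b+c$ and $\rho=(a^b)$.

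Stacking $\pi_{ij}$ cubes on the cell $(i,j)$ identifies $\PP(a,b,c)$ with the lozenge tilings of a hexagon with sides $a,b,c,a,b,c$. A \emph{left corner of height} $\ell$ in the tiling corresponds to a cell with $\pi_{ij}=\ell>\pi_{i+1,j}$, where $\pi_{b+1,j}=0$. Each column containing $\ell$ has exactly one such cell.

\begin{definition}
For a uniformly random $\pi\in\PP(a,b,c)$ and $\ell\in[1,c]$, let $\Gamma_\ell$ be the number of left corners of height $\ell$, that is, the number of columns of $\pi$ containing $\ell$.
\end{definition}

\begin{example}
The array $\left(\begin{smallmatrix}3&3&2&1\\3&2&2&0\\1&1&0&0\end{smallmatrix}\right)\in\PP(4,3,3)$ has $(\Gamma_1,\Gamma_2,\Gamma_3)=(3,2,2)$.
\end{example}

\subsection{Corner distributions}
Our goal is the following main theorem of \cite{Y}.

\begin{theorem}[{\cite[Theorem~1.2]{Y}}]\label{lim}
Fix $k$, and let $\ell_1,\ldots,\ell_k\in[1,c]$ be distinct levels, which may vary with $a,b,c$. The following limits hold jointly in distribution for $j=1,\ldots,k$, and the $k$ limiting variables are independent.

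(i) If $a,b,c\to\infty$ and $ab/c\to t>0$, then $\Gamma_{\ell_j}\to\mathrm{Poisson}(t)$.

(ii) If $b$ is fixed, $a,c\to\infty$ and $a/(a+c)\to q\in(0,1)$, then $\Gamma_{\ell_j}\to \mathrm{NB}(b,q)$, the law with generating function $(1-q)^b(1-qx)^{-b}$.

(iii) If $a,b,c\to\infty$, $a/N\to u>0$ and $b/N\to q\in(0,1)$, then
$$
\frac{\Gamma_{\ell_j}-ab/N}{\sqrt{vN}}\to\mathcal N(0,1),\qquad v=u(1+u)q(1-q).
$$
\end{theorem}

\begin{remark}
In \cite{Y}, part (iii) is centered at $uqN$ and is proved for $a=\lfloor uN\rfloor$, $b=\lfloor qN\rfloor$. There $ab/N-uqN=O(1)$, so the two statements agree. For general sequences, (iii) shows that the centering $uqN$ is valid exactly when $ab/N-uqN=o(\sqrt N)$.
\end{remark}

We also reprove the exact formula behind this theorem. Here $s_\rho$ is the Schur polynomial and $1^b$ stands for $b$ variables equal to $1$.

\begin{theorem}[{\cite[Theorems~1.1 and~1.3]{Y}}]\label{pgf}
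We have
$$
\E\,x_1^{\Gamma_1}\cdots x_c^{\Gamma_c}=\frac{s_\rho(1^b,x_1,\ldots,x_c)}{s_\rho(1^N)}.
$$
In particular, $\Gamma_1,\ldots,\Gamma_c$ are exchangeable.
\end{theorem}

\subsection{A monotone coupling}
The \emph{beta-binomial} law $\BB(a,b,c)$ is the law of the number of heads in $a$ tosses of a coin whose bias $B$ is random, with density proportional to $p^{b-1}(1-p)^{c-1}$ on $[0,1]$. Its mean is $ab/(b+c)$. The new ingredient of the proof is the following statement, valid for every box.

\begin{theorem}\label{coup}
Let $1\le k<c$ and let $\ell_1,\ldots,\ell_k\in[1,c]$ be distinct. Then $(\Gamma_{\ell_1},\ldots,\Gamma_{\ell_k})$ can be coupled with independent $\BB(a,b,c-k)$ variables $Z_1,\ldots,Z_k$ so that, for every $j$,
$$
\Gamma_{\ell_j}\le Z_j\qquad\text{and}\qquad \E\,(Z_j-\Gamma_{\ell_j})=\delta:=\frac{kab}{N(N-k)}.
$$
\end{theorem}

The error $\delta$ tends to $0$ in regimes (i) and (ii), and stays bounded in regime (iii). Theorem~\ref{lim} thus becomes a statement about a single sequence of coin tosses.

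\subsection{On methods and earlier work}
The proof in \cite{Y} has three substantial inputs: a Jacobi--Trudi identity for dual Grothendieck polynomials \cite{Y17}, limits of normalized Schur polynomials \cite{BP} for (i) and (ii), and the multivariate asymptotics of Gorin and Panova \cite{GP} for (iii). The last of these rests on contour integrals, steepest descent and a determinantal reduction to one variable. One can also approach (iii) through the GUE corners limit of tilings \cite{JN, AG}, which is a stronger theorem. We know of no earlier proof that avoids asymptotic results of this kind.

Below, the first input is proved by a telescoping sum (Lemma~\ref{jt}), and the other two are replaced by one involution (Lemma~\ref{mon}). Apart from basic probability, we quote only the textbook facts on Schur polynomials listed in Section~\ref{secg}.

The individual devices have precedents, which we credit where they occur. What appears to be new is Theorem~\ref{coup} and the resulting proof of Theorem~\ref{lim}. That proof occupies Sections~\ref{secg}--\ref{seclim}. Section~\ref{seccg} is a supplement on the matrix and corner growth results of \cite{Y}.

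\section{Dual Grothendieck polynomials and the generating function}\label{secg}

The Schur polynomial $s_\lambda$ is the generating function of semistandard tableaux of shape $\lambda$. It is symmetric, and it satisfies the dual Jacobi--Trudi and Weyl dimension formulas \cite[Ch.~7]{St}, which we use in the form
\begin{equation}\label{schur}
s_\rho=\det[e_{b-i+j}]_{i,j=1}^a,\qquad
s_\mu(1^n)=\prod_{1\le i<j\le n}\frac{\mu_i-\mu_j+j-i}{j-i}.
\end{equation}
Here $e_m$ is the elementary symmetric polynomial and $\mu=(\mu_1\ge\cdots\ge\mu_n\ge0)$.

\begin{definition}[\cite{LP}]
The \emph{dual Grothendieck polynomial} $g_\lambda(x_1,\ldots,x_n)$ is the sum of $\prod_\ell x_\ell^{c_\ell(T)}$ over all fillings $T$ of the diagram $\lambda$ by $1,\ldots,n$ that weakly decrease along rows and columns. Here $c_\ell(T)$ counts the columns containing $\ell$.
\end{definition}

For $\mathbf x=(x_1,\ldots,x_n)$, $i\ge 1$ and $m\ge0$, define the row vector
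$$
r_i(m)=\Big([z^{m-i+j}]\ (1+z)^{m-1}\prod_{\ell=1}^n(1+x_\ell z)\Big)_{j=1}^a,
$$
where $[z^d]$ extracts a coefficient of a power series in $z$.

\begin{lemma}[Jacobi--Trudi identity, cf.\ \cite{Y17}]\label{jt}
If $\lambda$ has column lengths $\nu_1\ge\cdots\ge\nu_a\ge0$, then $g_\lambda(\mathbf x)$ is the determinant with rows $r_1(\nu_1),\ldots,r_a(\nu_a)$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $n=0$. If $\lambda\neq\varnothing$, the first row vanishes. If $\lambda=\varnothing$, the matrix is unitriangular. Both cases agree with $g_\lambda$.

Now add a variable $y$. The extra factor $1+yz$ turns the $i$th row into $r_i(\nu_i)+y\,r_{i+1}(\nu_i)$. The definition also gives $r_{i+1}(m+1)-r_{i+1}(m)=r_i(m)$. Hence, for any $0\le p\le\nu_i$, the new row equals
\begin{equation}\label{tel}
y\,r_{i+1}(p)+\sum_{m_i=p}^{\nu_i}y^{[m_i<\nu_i]}\,r_i(m_i),
\end{equation}
where $[m_i<\nu_i]$ is $1$ if the inequality holds and $0$ otherwise.

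Expand the determinant by linearity in the rows $i=a,a-1,\ldots,1$, in this order. Use \eqref{tel} with $p=0$ for $i=a$, and with $p=m_{i+1}$ for $i<a$. The first term of \eqref{tel} never contributes: for $i=a$ it is zero, and for $i<a$ it is a multiple of the row just below. So the new determinant is
$$
\sum_{\substack{m_1\ge\cdots\ge m_a\ge0\\ m_i\le\nu_i}} y^{\#\{i\,:\,m_i<\nu_i\}}\det\big(r_1(m_1),\ldots,r_a(m_a)\big).
$$
By induction, the determinant in this sum is $g_\mu(\mathbf x)$, where $\mu$ has column lengths $m_i$. The sum is therefore $g_\lambda(y,\mathbf x)$, with the fillings grouped by the shape $\mu$ formed by their entries larger than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pgf}]
Adding $1$ to every entry turns $\PP(a,b,c)$ into the set of fillings of $\rho$ by $1,\ldots,c+1$. By Lemma~\ref{jt} and \eqref{schur},
$$
\sum_{\pi}x_1^{\Gamma_1}\cdots x_c^{\Gamma_c}=g_\rho(1,\mathbf x)=\det[e_{b-i+j}(1^b,\mathbf x)]_{i,j=1}^a=s_\rho(1^b,\mathbf x),
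$$
where $\mathbf x=(x_1,\ldots,x_c)$. Divide by the value at $\mathbf x=1^c$.
\end{proof}

\begin{lemma}\label{one}
Each $\Gamma_\ell$ has the law $\BB(a,b,c)$. In particular, $\E\,\Gamma_\ell=ab/N$.
\end{lemma}

\begin{proof}
By Theorem~\ref{pgf}, $\Gamma_\ell$ is distributed as the number of entries $N$ in a uniform semistandard tableau of shape $\rho$ with entries at most $N$. These entries lie at the end of the last row. So for $0\le m\le a$, the probability $\Pr(\Gamma_\ell=m)$ is proportional to $s_{(a^{b-1},\,a-m)}(1^{N-1})$. The factors of Weyl's formula that depend on $m$ are
$$
\prod_{i=1}^{b-1}(m+i)\prod_{j=1}^{c-1}(a-m+j)=\frac{(m+b-1)!\,(a-m+c-1)!}{m!\,(a-m)!}.
$$
Up to a factor independent of $m$, this is $\binom am\int_0^1p^{m+b-1}(1-p)^{a-m+c-1}\,dp$.
\end{proof}

\begin{remark}
Cancelling a boundary term against the adjacent row is a device used by Johansson \cite{J} for last passage percolation. Motegi and Scrimshaw \cite{MS} adapted his method to dual Grothendieck polynomials; see also \cite{AY, K} for more general determinantal formulas. The passage from $g_\rho$ to $s_\rho$ is the coincidence lemma of \cite{Y}. The law in Lemma~\ref{one} is the one-particle case of the Hahn ensemble \cite[Sec.~2]{BP}.
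\end{remark}

\section{A monotone coupling}\label{secc}

\begin{lemma}[Monotonicity]\label{mon}
Let $\tau$ be uniform in $\PP(a,b,n)$, where $n\ge1$. For every cell $\omega$ and every set of cells $S$,
$$
\Pr(\tau_\omega=n\mid \tau=0\text{ on }S)\le\Pr(\tau_\omega=n).
$$
\end{lemma}

\begin{proof}
Let $\Omega=\PP(a,b,n)$. Let $A\subset\Omega$ consist of the arrays that vanish on $S$, and let $H\subset\Omega$ consist of those with entry $n$ at $\omega$. It suffices to inject $(A\cap H)\times\Omega$ into $A\times H$.

Given $(\sigma,\tau)\in\Omega^2$, form a graph on the cells. If $\beta$ is immediately to the right of $\alpha$ or immediately below it, join the two cells when
$$
\min(\sigma_\alpha,\tau_\alpha)<\max(\sigma_\beta,\tau_\beta).
$$
Let $K$ be the component of $\omega$, and exchange the values of $\sigma$ and $\tau$ on $K$. The results lie in $\Omega$, because along an unjoined pair both values at $\alpha$ are at least as large as both values at $\beta$. The graph is unchanged by the exchange, so we have an involution of $\Omega^2$.

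If $\alpha$ and $\beta$ are joined, then $\sigma_\beta\le\sigma_\alpha<\tau_\beta\le\tau_\alpha$, or the same holds with $\sigma$ and $\tau$ interchanged. Thus $\sigma-\tau$ has the same nonzero sign at both cells.

Now let $\sigma\in A\cap H$. Since $\sigma_\omega=n\ge\tau_\omega$, either $K=\{\omega\}$ or $\sigma>\tau$ throughout $K$. In both cases $\sigma>0$ on $K$, so $K$ does not meet $S$. After the exchange, the first array still vanishes on $S$, and the second has entry $n$ at $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coup}]
Put $n=c-k$, and write $\pi=\pi^-+\pi^+$ with $\pi^-=\min(\pi,k)$ entrywise. Given $\pi^-$, the array $\pi^+$ is uniform among the elements of $\PP(a,b,n)$ that vanish on the cells where $\pi^-<k$.

A column contains $c$ if and only if its first entry is $c$. So for $1\le m\le a$, the event $\Gamma_c\ge m$ is the event $\pi^+_{1m}=n$. In the same way, for $\tau$ uniform in $\PP(a,b,n)$, the event $\tau_{1m}=n$ says that $\tau$ has at least $m$ corners of height $n$. Lemmas~\ref{mon} and~\ref{one} give
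$$
\Pr(\Gamma_c\ge m\mid\pi^-)\le\Pr(\tau_{1m}=n)=\Pr(Z\ge m),\qquad Z\sim\BB(a,b,n).
$$

The array $\pi^-$ determines $\Gamma_1,\ldots,\Gamma_{k-1}$. By averaging, the same bound holds for $\Pr(\Gamma_c\ge m\mid\Gamma_1,\ldots,\Gamma_{j-1})$ whenever $j\le k$. Exchangeability then gives
\begin{equation}\label{dom}
\Pr(\Gamma_{\ell_j}\ge m\mid\Gamma_{\ell_1},\ldots,\Gamma_{\ell_{j-1}})\le\Pr(Z\ge m),\qquad j=1,\ldots,k.
\end{equation}

Take independent uniform variables $U_1,\ldots,U_k$ on $(0,1)$. For $j=1,\ldots,k$ in turn, let $\Gamma_{\ell_j}$ be the largest $m\in[0,a]$ for which the left side of \eqref{dom} is at least $U_j$. Define $Z_j$ in the same way from the right side. Then $(\Gamma_{\ell_j})$ has the correct joint law, the $Z_j$ are independent copies of $Z$, and $\Gamma_{\ell_j}\le Z_j$. Finally, by Lemma~\ref{one},
\[
\E\,(Z_j-\Gamma_{\ell_j})=\frac{ab}{N-k}-\frac{ab}{N}=\delta.\qedhere
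\]
\end{proof}

\begin{remark}
Lemma~\ref{mon} is a special case of the FKG inequality \cite{FKG}, and this kind of monotonicity is a standard tool for tilings \cite{CEP}. The exchange in its proof is a form of the cell transfer of Lam and Pylyavskyy \cite{LP2}. Bounding a distance by a difference of means under a monotone coupling is familiar from Poisson approximation \cite{BHJ}.
\end{remark}

\section{Limiting distributions}\label{seclim}

\begin{proof}[Proof of Theorem~\ref{lim}]
In all three regimes $c\to\infty$, so Theorem~\ref{coup} eventually applies. In (i) and (ii), $ab/N$ is bounded and hence $\delta\to0$. In (iii), $\delta=O(1)=o(\sqrt N)$. By Markov's inequality, we may replace the $\Gamma_{\ell_j}$ by the independent variables $Z_j$. In (iii) we may also replace the centering $ab/N$ by $ab/N+\delta$. It remains to find the limit of one variable $Z\sim\BB(a,b,n)$, where $n=c-k$.

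Put $M=b+n=N-k$. The bias of the coin can be written as $B=\xi/(\xi+\eta)$, where $\xi$ and $\eta$ are independent sums of $b$ and $n$ independent standard exponential variables. If $aB\to Y$ in distribution, then bounded convergence gives
\begin{equation}\label{mix}
\E\,x^Z=\E\,\big(1-(1-x)B\big)^a\to\E\,e^{-(1-x)Y},\qquad 0\le x\le1.
\end{equation}

(i) Here $b/c\to0$, so $ab/M\to t$. By the law of large numbers, $aB\to t$ in probability. The limit in \eqref{mix} is $e^{-t(1-x)}$.

(ii) Here $a/n\to\theta:=q/(1-q)$, so $aB\to\theta\xi$ in distribution. The limit in \eqref{mix} is $(1+\theta(1-x))^{-b}=(1-q)^b(1-qx)^{-b}$.

(iii) We split $Z-ab/M$ into $a(B-b/M)$ and $Z-aB$. Since
$$
B-\frac bM=\frac{n(\xi-b)-b(\eta-n)}{M(\xi+\eta)},
$$
the central limit theorem for $\xi$ and $\eta$ shows that $a(B-b/M)/\sqrt N$ converges to a centered normal law with variance
$$
u^2\big((1-q)^2q+q^2(1-q)\big)=u^2q(1-q).
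$$
In particular, $B\to q$ in probability. For fixed real $s$,
$$
\E\big[e^{\mathrm is(Z-aB)/\sqrt N}\,\big|\,B\big]=\Big(1-\frac{s^2B(1-B)}{2N}+O(N^{-3/2})\Big)^{a},
$$
with an error term uniform in $B$. This quantity is at most $1$ in modulus and tends in probability to the constant $e^{-s^2uq(1-q)/2}$. Conditioning on $B$, we conclude that
\[
\E\,e^{\mathrm is(Z-ab/M)/\sqrt N}\to e^{-s^2u^2q(1-q)/2}\,e^{-s^2uq(1-q)/2}=e^{-s^2v/2}.\qedhere
\]
\end{proof}

\begin{remark}
The variables in Theorem~\ref{coup} are integers, so $(\Gamma_{\ell_1},\ldots,\Gamma_{\ell_k})$ is within $k\delta$ of $(Z_1,\ldots,Z_k)$ in total variation. In regimes (i) and (ii), asymptotic independence therefore holds for any $k=o(\sqrt N)$ levels at once.
\end{remark}

\section{$\mathbb N$-matrices and the corner growth model}\label{seccg}

For completeness, we derive the last passage results of \cite{Y}. We claim no novelty here. The bijection below is Stanley's transfer map \cite{St86}, a rotated form of the bijection in \cite{Y}; see also \cite{J, MS}.

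Let $W=(w_{i\ell})$ be a $b\times c$ matrix of nonnegative integers. Its last passage times satisfy
\begin{equation}\label{rec}
G(i,\ell)=\max\big(G(i-1,\ell),G(i,\ell-1)\big)+w_{i\ell},\qquad G(0,\ell)=G(i,0)=0.
\end{equation}

\begin{theorem}[{\cite[Theorem~8.1]{Y}}]
Let the $w_{i\ell}$ be independent, with $\Pr(w_{i\ell}=m)=(1-q)q^m$ for $m\ge0$. For every partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_b\ge0)$,
$$
\Pr\big(G(b,c)=\lambda_1,\ldots,G(1,c)=\lambda_b\big)=(1-q)^{bc}\,g_\lambda(\underbrace{q,\ldots,q}_{c}).
$$
\end{theorem}

\begin{proof}
Put $\mu^\ell=(G(b,\ell),\ldots,G(1,\ell))$. Solving \eqref{rec} for $w_{i\ell}$ shows that the matrices $W$ correspond bijectively to the chains $\varnothing=\mu^0\subset\cdots\subset\mu^c$ of partitions with at most $b$ parts. Writing $c+1-\ell$ in the cells of $\mu^\ell/\mu^{\ell-1}$ identifies these chains with the fillings counted by $g_{\mu^c}$.

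By \eqref{rec}, $w_{i\ell}$ is the number of columns of $\mu^\ell/\mu^{\ell-1}$ whose lowest cell is in row $b+1-i$. So $\sum_iw_{i\ell}$ is the number of columns of the filling that contain $c+1-\ell$. The matrix $W$ has probability $(1-q)^{bc}q^{\sum w_{i\ell}}$, and we sum over all $W$ with $\mu^c=\lambda$.
\end{proof}

\begin{remark}
After padding the fillings with zeros, this bijection maps the matrices with $G(b,c)\le a$ onto $\PP(a,b,c)$. It sends their column sums to $(\Gamma_c,\ldots,\Gamma_1)$. Hence Theorems~\ref{lim}, \ref{pgf} and~\ref{coup} also hold for the column sums of a uniformly random matrix with $G(b,c)\le a$.
\end{remark}

\end{document}
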